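\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title[The Variance in the Shifted Circle Problem]{The Exact Local
Regularity of the Variance in the Shifted Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\alpha)$ be the variance of the normalized error in counting lattice
points in large circles centered at $\alpha\in\R^2$. Bleher and Dyson showed
in 1994 that $D$ is continuous and has a sharp peak at every rational point.
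We describe its behavior at every point of the plane. The H\"older exponent
of $D$ at $\alpha$ is given by a formula in two Diophantine exponents of
$\alpha$. It equals $\frac53$ almost everywhere, and for
$1\le H\le\frac53$ it equals $H$ on a set of Hausdorff dimension
$\frac12(3H-1)$. We also find all the points at which $D$ is differentiable.
They are the points that avoid an explicit family of lines and at which a
vector analogue of Wilton's series converges.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The circle problem of Gauss concerns the number of lattice points in a large
disc, and it can be posed for any center. For $\alpha\in\R^2$, define
$P_\alpha(R)$ by
\begin{equation*}
\#\{n\in\Z^2:|n-\alpha|\le R\}=\pi R^2+P_\alpha(R).
\end{equation*}
The true order of $P_\alpha(R)$ is unknown, but its size on average is
$\sqrt R$. For $\alpha=0$, H.~Cram\'er \cite{cramer} found the mean square,
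and D.~R.~Heath-Brown \cite{hb} proved that $P_0(R)/\sqrt R$ has a limiting
distribution. P.~M.~Bleher, Z.~Cheng, F.~J.~Dyson, and J.~L.~Lebowitz
\cite{bcdl} treated an arbitrary center. With $e(t)=e^{2\pi it}$, the variance
is given by \cite{bcdl,bd}
\begin{equation}\label{D}
D(\alpha):=\lim_{T\to\infty}\frac1T\int_1^T\frac{P_\alpha(R)^2}{R}\,dR
=\frac1{2\pi^2}\sum_{N=1}^\infty\frac1{N^{3/2}}
\Bigl|\sum_{\substack{n\in\Z^2\\|n|^2=N}}e(n\cdot\alpha)\Bigr|^2 .
\end{equation}
Bleher and Dyson \cite{bd} discovered that $D$ is, in their words, a wild
function. It is continuous, yet at every rational point it has a sharp local
maximum with infinite derivatives. This leaves the question of what happens
at all the other points. Where is $D$ differentiable, and how smooth is it at
a given $\alpha$? We know of no earlier answer to either question, and we
answer both.

Such questions have been settled for several arithmetic functions of one
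variable. J.~Gerver \cite{gerver} found points of differentiability of
Riemann's function, and S.~Jaffard \cite{jaffard} determined its H\"older
exponents. Jaffard and B.~Martin \cite{jm} carried out a similar analysis for
the Brjuno function. The nearest relative of $D$ is the multiplicative
autocorrelation of the fractional part, which also peaks at each positive
rational \cite{bbls}. M.~Balazard and Martin \cite{bm} characterized its
points of differentiability by the convergence of a series of J.~R.~Wilton
\cite{wilton}. In one variable the answers are read off from continued
fractions. In the plane, a point can be approached by rational points and by
rational lines, and both affect $D$. Related series of sawtooth functions in
several variables were studied by A.~Durand and Jaffard \cite{dj}.

Some notation is needed for our statements. We write $\|\cdot\|$ for the
distance to $\Z$ or to $\Z^2$. The letter $v$ always stands for a primitive
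vector of $\Z^2$. Let
\begin{equation*}
\Lambda=\{w\in\Z^2:w_1+w_2\text{ is even}\},\qquad \eta=(\tfrac12,\tfrac12),
\end{equation*}
and let $\cP$ be the set of primitive vectors of the lattice $\Lambda$. Thus
$\cP$ contains $v$ if both coordinates of $v$ are odd, and contains $2v$
otherwise. Put
\begin{align*}
\lambda(\alpha)&=\sup\{\lambda:\|d\alpha\|<d^{-\lambda}
\text{ for infinitely many integers }d\ge1\},\\
\omega(\alpha)&=\sup\{\omega:\|w\cdot\alpha\|<|w|^{-\omega}
\text{ for infinitely many }w\in\cP\},
\end{align*}
with the convention that $\omega(\alpha)=\infty$ if $w\cdot\alpha\in\Z$ for
some $w\in\cP$. By Dirichlet's theorem, $\lambda(\alpha)\ge\frac12$. The
H\"older exponent $H(\alpha)$ is the supremum of those $s$ for which
$D(\alpha+h)=Q(h)+O(|h|^s)$ as $h\to0$, for some polynomial $Q$.

\begin{theorem}\label{t1}
For every $\alpha\in\R^2$,
\begin{equation}\label{formula}
H(\alpha)=1+\min\left\{\frac1{1+\lambda(\alpha)},\,
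\frac2{1+\omega(\alpha)}\right\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
We have $1\le H(\alpha)\le\frac53$ everywhere and $H(\alpha)=\frac53$ almost
everywhere. For $1\le H\le\frac53$, the set $\{\alpha:H(\alpha)=H\}$ has
Hausdorff dimension $\frac12(3H-1)$.
\end{corollary}

Theorem \ref{t1} does not decide differentiability when $H(\alpha)=1$. The
denominator of $\xi\in\Q^2$ is the least $q\ge1$ with $q\xi\in\Z^2$. Let
$\psi(q)=q\prod_{p\mid q}(1+1/p)$. If $\xi$ and $\xi+\eta$ have denominators
$q$ and $q'$, set
\begin{equation*}
\kappa(\xi)=\frac1{\psi(q)}+\frac1{\psi(q')}.
\end{equation*}

\begin{theorem}\label{t2}
Given $\alpha\in\R^2$, let $\xi_1,\xi_2,\dots$ be the rational points whose
denominators $q_k\ge2$ satisfy $0<|\alpha-\xi_k|<q_k^{-4}$, listed by
increasing denominator. (The list may be finite or empty.) Then $D$ is
differentiable at $\alpha$ if and only if $w\cdot\alpha\notin\Z$ for all
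$w\in\cP$ and the series
\begin{equation}\label{W}
\sum_k\kappa(\xi_k)\,\frac{\alpha-\xi_k}{|\alpha-\xi_k|}\,
\log\frac1{|\alpha-\xi_k|}
\end{equation}
converges in $\R^2$.
\end{theorem}

Our starting point is a transformation of \eqref{D} by which the Fourier
coefficients of $D$ are expressed through
\begin{equation}\label{gamma}
\gamma(k):=k+2\pi k^2\sum_{n=1}^\infty(-1)^{kn}nK_1(\pi kn),
\end{equation}
where $K_1$ is the modified Bessel function. Theorem \ref{t1} is then deduced
from the lemma below. Fix a smooth function $m$ on $\R^2$ supported in
$\frac12\le|y|\le2$, and put
\begin{equation*}
S_X(x)=\sum_{w\in\Z^2\setminus\{0\}}\gamma(\gcd w)\,
m\Bigl(\frac wX\Bigr)e(w\cdot x).
\end{equation*}
Let $S_{X,v}(x)$ be the part of this sum in which $w$ is a positive multiple
of $v$. Fix also a smooth non-increasing function $\vartheta$ that equals $1$
on $[0,1]$ and $0$ on $[2,\infty)$, and define $b(d)$ by
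$\gamma(k)=\sum_{d\mid k}b(d)$.

\begin{lemma}\label{key}
Let $0<\eps<\frac1{10}$, $X\ge2$, $J\ge1$, and $r=X^{\eps-1}$.

\textup{(i)} If
\begin{equation}\label{star}
\|dx\|>2Jr\qquad\text{for all integers }1\le d\le2J,
\end{equation}
then
\begin{equation*}
S_X(x)=\sum_{|v|\le\sqrt J}S_{X,v}(x)+O\bigl(X^{2+5\eps}/J\bigr).
\end{equation*}

\textup{(ii)} Let $\xi\in\Q^2$ have denominator $q$, and suppose that the
non-zero vectors of $\Z^2+\Z\xi$ have length at least $\sigma$. If
$qX^\eps\le J\le\sigma/(4r)$, then
\begin{equation*}
\frac{S_{2X}(\xi)}{(2X)^2}-\frac{S_X(\xi)}{X^2}
=\widehat m(0)\sum_{q\mid d}\frac{b(d)}{d^2}
\left(\vartheta\Bigl(\frac d{2J}\Bigr)-\vartheta\Bigl(\frac dJ\Bigr)\right)
+O\bigl(X^{5\eps}/J\bigr).
\end{equation*}
The implied constants depend only on $\eps$, $m$, and $\vartheta$.
\end{lemma}

Section \ref{s2} contains the transformation of \eqref{D} and some standard
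tools. We derive Theorem \ref{t1} from Lemma \ref{key} in Section \ref{s3}
and prove the lemma in Section \ref{s4}. Sections \ref{s5} and \ref{s6} are
devoted to Theorem \ref{t2}. Corollary \ref{c1} and some special cases are
treated in Section \ref{s7}.

\section{Preliminary Results}\label{s2}

Basset's formula \cite[p.~172]{watson} gives, for $k,c>0$,
\begin{equation}\label{basset}
\int_{-\infty}^\infty\frac{\cos ct}{(k^2+t^2)^{3/2}}\,dt=\frac{2c}kK_1(ck),
\end{equation}
and the integral equals $2/k^2$ when $c=0$. Since $K_1(t)\ll e^{-t}$ for
$t\ge1$, we have
\begin{equation}\label{gb}
\gamma(k)=k+O(e^{-k}),\qquad b(d)=\varphi(d)+O(1),
\end{equation}
where $\varphi$ is Euler's function. Define
\begin{equation}\label{G}
G(x):=\sum_{w\ne0}\frac{\gamma(\gcd w)}{|w|^3}e(w\cdot x)
=\sum_v\frac{\Phi(v\cdot x)}{|v|^3},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(t):=\sum_{k=1}^\infty\frac{\gamma(k)}{k^3}\cos2\pi kt
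=\pi^2\left(\{t\}^2-\{t\}+\tfrac16\right)+\Phi_1(t).
\end{equation}
By \eqref{gb}, these series converge absolutely, and $\Phi_1$ is smooth, even,
and periodic.

\begin{lemma}\label{trans}
There is a constant $c_0$ such that
\begin{equation}\label{DG}
D(\alpha)=c_0+\frac2{\pi^2}\bigl(G(\alpha)+G(\alpha+\eta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Expand the square in \eqref{D}. For $w\ne0$, the coefficient of
$e(w\cdot\alpha)$ in $2\pi^2D(\alpha)$ is $\sum|n|^{-3}$, taken over
$n\in\Z^2$ with $2n\cdot w=|w|^2$. This sum is empty unless $w\in\Lambda$.
Let $w=kv\in\Lambda$ with $k\ge1$, and let $v^\perp=(-v_2,v_1)$. The solutions
are the integer vectors $n=\frac12(kv+lv^\perp)$ with $l\in\Z$. If both
coordinates of $v$ are odd, integrality means that $l\equiv k\pmod2$.
Otherwise $k$ is even, and integrality means that $l$ is even. By Poisson
summation and \eqref{basset}, the coefficient is therefore
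\begin{equation*}
\frac8{|v|^3}\sum_{l\equiv k\,(2)}\frac1{(k^2+l^2)^{3/2}}
=\frac8{|v|^3}\Bigl(\frac1{k^2}
+\frac{2\pi}k\sum_{n=1}^\infty(-1)^{kn}nK_1(\pi kn)\Bigr)
=\frac{8\gamma(k)}{|w|^3}.
\end{equation*}
The indicator function of $\Lambda$ is $\frac12(1+e(w\cdot\eta))$, and
\eqref{DG} follows.
\end{proof}

Let $F$ be smooth and supported in $[Y/2,2Y]$, where $Y\ge\frac12$, and let
$F^{(i)}\ll_iY^{-i}$ for all $i\ge0$. For every $A$, Poisson summation gives
\begin{equation}\label{smooth}
\sum_jF(j)e(jt)\ll Y(1+Y\|t\|)^{-A},\qquad
\sum_jF(j)=\int F+O(Y^{-A}).
\end{equation}
Together with \eqref{gb}, this shows that
\begin{equation}\label{Sv}
S_{X,v}(x)\ll\frac{X^2}{|v|^2}
\left(1+\frac{X\|v\cdot x\|}{|v|}\right)^{-A}.
\end{equation}
With $r$ as in Lemma \ref{key}, call a non-zero $z\in\Z^2$ \emph{close} (to
$x$) if $\|z\cdot x\|\le r|z|$. This means that a line $z\cdot y=n$, $n\in\Z$,
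passes within $r$ of $x$. A quantity is \emph{negligible} if it is
$O(X^{-A})$ for every $A$. Thus $S_{X,v}(x)$ is negligible unless $v$ is
close.

\begin{lemma}\label{two}
Assume \eqref{star}. If $z$ and $z'$ are close and not parallel, then
$|z||z'|>J$.
\end{lemma}

\begin{proof}
Let $d=|\det(z,z')|$, so that $1\le d\le|z||z'|$. By Cramer's rule,
$\|dx\|\le|z'|\|z\cdot x\|+|z|\|z'\cdot x\|\le2r|z||z'|$. If $|z||z'|\le J$,
this contradicts \eqref{star}.
\end{proof}

We use the following facts from the geometry of numbers
\cite[Chapter VIII]{cassels}, \cite{bhw}. Let $\cB\subset\R^3$ be a symmetric
convex body with successive minima $\ell_1\le\ell_2\le\ell_3$, and let $N(t)$
be the number of points of $\Z^3$ in $t\cB$. Then
\begin{equation}\label{gon}
\ell_1\ell_2\ell_3\asymp\frac1{\operatorname{vol}\cB},\qquad
N(t)\ll\prod_{i=1}^3\Bigl(1+\frac t{\ell_i}\Bigr),\qquad N(2t)\ll N(t),
\end{equation}
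and $\Z^3$ has a basis in $C\ell_3\cB$, with $C$ absolute. By Mahler's theorem,
the first minimum of a body times the last minimum of its polar body is
bounded in terms of the dimension.

Finally, fix a smooth $\chi\ge0$, supported in $[\frac12,2]$, with
$\sum_{i\in\Z}\chi(t/2^i)=1$ for $t>0$. Let $D_X$ be obtained from $D$ by
multiplying the coefficient of $e(w\cdot y)$ by $\chi(|w|/X)$. Then
$D=c_0+D_1+D_2+D_4+\cdots$, and
\begin{equation}\label{DX}
D_X(y)=\frac2{\pi^2X^3}\bigl(S_X(y)+S_X(y+\eta)\bigr),\qquad
\text{with }m(y)=\frac{\chi(|y|)}{|y|^3}.
\end{equation}
A partial derivative $\partial^kD_X$ of order $k$ is $X^k$ times an expression
of the same form with a different $m$. Since
$\sum_{0<|w|\le2X}\gcd w\ll X^2\log2X$, we always have
\begin{equation}\label{triv}
\partial^kD_X\ll X^{k-1}\log2X.
\end{equation}
Moreover, $D_X$ is the convolution of $D$ with a dilate of a fixed Schwartz
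function whose moments all vanish. If $1<s<2$ and $s<H(\alpha)$, then
$D(\alpha+h)$ differs from an affine function by $O(|h|^s)$ for all $h$, and so
\begin{equation}\label{test}
D_X(y)\ll\bigl(|y-\alpha|+1/X\bigr)^s .
\end{equation}
This way of measuring pointwise regularity is the one used for Riemann's
function in \cite{jaffard}.

\section{Proof of Theorem \ref{t1}}\label{s3}

Write $\lambda=\lambda(\alpha)$ and $\omega=\omega(\alpha)$, and let
$\theta_0$ be the minimum in \eqref{formula}. We begin with an observation.
Suppose that $0<\theta<1/(1+\lambda)$. Then, for small $\rho$ and $r\le\rho$,
\begin{equation}\label{obs}
\text{every $x$ within $\rho$ of $\alpha$ or $\alpha+\eta$ satisfies
\eqref{star} with $J=\rho^{-\theta}$.}
\end{equation}
To see this, choose $\lambda'>\lambda$ with $\theta(1+\lambda')<1$. For
$\beta\in\{\alpha,\alpha+\eta\}$ and $d\le2J$, we have
$\|d\beta\|\ge\frac12\|2d\alpha\|\gg\rho^{\theta\lambda'}$. This exceeds
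$4J\rho$ for small $\rho$, whence $\|dx\|>2J\rho\ge2Jr$.

\subsection{The lower bound}
By \eqref{triv}, $D$ is H\"older continuous of every order less than $1$. We
may therefore suppose that $\theta_0>0$. Fix $0<\theta<\theta_0$ and
$0<\eps<\theta/10$, and choose $\omega'>\omega$ with $\theta(1+\omega')<2$.

Let $\rho$, $x$, and $J$ be as in \eqref{obs}. Given $v$, let $w\in\cP$ be $v$
or $2v$. Since $w\cdot\eta\in\Z$, we have
$\|v\cdot\beta\|\ge\frac12\|w\cdot\alpha\|\gg|v|^{-\omega'}$. For
$|v|\le\sqrt J$ and small $\rho$, this exceeds $2\rho|v|$, so that $v$ is not
close to $x$. Lemma \ref{key}(i) now gives
$S_X(x)\ll X^{2+5\eps}\rho^\theta$. Taking
$\rho=\max(|y-\alpha|,X^{\eps-1})$, we obtain
\begin{equation}\label{blocks}
\partial^kD_X(y)\ll X^{k-1+6\eps}\bigl(|y-\alpha|+1/X\bigr)^\theta,
\qquad k=0,1,2.
\end{equation}
When $\rho$ is not small, \eqref{blocks} follows from \eqref{triv}.

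Consider $D_X(\alpha+h)-D_X(\alpha)-h\cdot\nabla D_X(\alpha)$. For
$X\le1/|h|$, it is $O(|h|^2X^{1-\theta+6\eps})$ by Taylor's theorem. For
$X>1/|h|$, it is $O(|h|^\theta X^{-1+6\eps}+|h|X^{-\theta+6\eps})$. Summing
over $X=1,2,4,\dots$, we find that $D(\alpha+h)$ differs from an affine
function by $O(|h|^{1+\theta-6\eps})$. Hence $H(\alpha)\ge1+\theta_0$.

\subsection{The upper bound from rational points}
Let $1<s<2$ and $s<H(\alpha)$. Suppose first that $\alpha\notin\Q^2$. Let $q$
be a best approximation denominator, which means that
$\|d\alpha\|>\|q\alpha\|$ for $1\le d<q$. Let $\xi=a/q$ be the corresponding
point; its denominator is exactly $q$. Put $\rho=|\alpha-\xi|$. For
$1\le d\le q/2$,
\begin{equation*}
\|d\xi\|\ge\|d\alpha\|-d\rho\ge\tfrac12q\rho .
\end{equation*}
Thus the non-zero vectors of $\Z^2+\Z\xi$ have length at least $\frac12q\rho$.
Doubling maps $\Z^2+\Z(\xi+\eta)$ into $\Z^2+\Z\xi$, so $\sigma=\frac14q\rho$
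is admissible in Lemma \ref{key}(ii) for both $\xi$ and $\xi+\eta$.

Fix $\delta>0$, and take $X=\rho^{-1-2\delta}$ and $J=q\rho^{-\delta}$. If
$\eps$ is small in terms of $\delta$, and $\rho$ is small, the lemma applies at
both points. By \eqref{gb}, both main terms are non-negative, and the one at
$\xi$ is $\gg1/(q\log X)$. The errors are of smaller order. By \eqref{DX} and
\eqref{test},
\begin{equation}\label{ratlow}
\frac1{qX\log X}\ll|D_X(\xi)|+|D_{2X}(\xi)|\ll\rho^s .
\end{equation}
For $0<\lambda'<\lambda$, infinitely many best approximations satisfy
$\rho\le q^{-1-\lambda'}$. Hence $s\le1+2\delta+1/(1+\lambda')$, and we
conclude that $H(\alpha)\le1+1/(1+\lambda)$.

If $\alpha\in\Q^2$, take $\xi=\alpha$ and let $\rho\to0$ with $q$ fixed. The
same choices of $\sigma$, $X$, and $J$ give \eqref{ratlow}, so that
$H(\alpha)\le1$.

\subsection{The upper bound from lines}
It remains to consider the case $2/(1+\omega)<1/(1+\lambda)$. Choose
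$\theta_1<\theta$ strictly between these two numbers. By the definition of
$\omega$, there are arbitrarily small $\rho$ for which we can find $w\in\cP$
and $y\in\R^2$ with
\begin{equation*}
|w|^2\le\rho^{-\theta_1},\qquad w\cdot y\in\Z,\qquad|y-\alpha|\le\rho .
\end{equation*}
Write $w=v$ or $2v$. Let $J=\rho^{-\theta}$, and define $X$ by
$X^{\eps-1}=\rho$. By \eqref{obs}, Lemma \ref{key}(i) applies at $y$ and at
$y+\eta$. The vector $w$ is close to both points, and $|w|\le\sqrt J$. By
Lemma \ref{two}, no primitive vector of length at most $\sqrt J$, other than
$\pm v$, is close to either point. Therefore
\begin{equation*}
S_X(y)+S_X(y+\eta)=4\sum_{\substack{k\ge1\\kv\in\Lambda}}\gamma(k)\,
m\Bigl(\frac{kv}X\Bigr)+O\bigl(X^{2+5\eps}\rho^\theta\bigr).
\end{equation*}
The sum is $\gg X^2/|v|^2\ge X^2\rho^{\theta_1}$, which dominates the error
when $\eps$ is small. For $1<s<2$ with $s<H(\alpha)$, \eqref{test} now gives
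$\rho^{\theta_1}/X\ll\rho^s$, and so $s\le\theta_1+1/(1-\eps)$. Hence
$H(\alpha)\le1+2/(1+\omega)$, and Theorem \ref{t1} is proved.

\section{Proof of Lemma \ref{key}}\label{s4}

We need to know that few lattice points have a large common factor in their
first two coordinates. The next lemma is a form of the geometric sieve of
T.~Ekedahl \cite{ekedahl} that is uniform in the shape of the body. Points of
$\R^3$ are written $(z,n)$, with $z\in\R^2$.

\begin{lemma}\label{sieve}
Let $\cB$ be a symmetric convex body on which $|z|\le X$. Suppose that
$C\cB$ contains lattice points $B_1=(z_1,n_1)$ and $B_2=(z_2,n_2)$ such that
$z_1,z_2$ are linearly independent and no prime divides both. Then, for
$1\le t\le8X$, the number of lattice points of $t\cB$ with $z\ne0$ and
$\gcd z\ge t/4$ is $O_{C,\eps}(X^{2\eps}N(t)/t)$.
\end{lemma}

\begin{proof}
A prime $p$ divides $z_1+iz_2$ for at most one class $i$ modulo $p$, and for
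none unless $p\mid\det(z_1,z_2)$. By inclusion and exclusion, there is an
integer $i_0$ with $0\le i_0\ll X^\eps$ such that $z_*=z_1+i_0z_2$ is
primitive. Put $B_*=B_1+i_0B_2$.

The points with $\det(z,z_*)=0$ lie in a plane through the origin that does
not contain $B_2$. Their translates by $iB_2$, $0\le i\le t$, are distinct and
lie in $(C+1)t\cB$. Hence there are $O(N(t)/t)$ of them.

Let $E$ be the set of the other points that we are counting. Along a line
$(z,n)+\Z B_*$ through a point of $E$, the determinant
$\Delta=\det(z,z_*)\ne0$ is constant, and $\gcd z$ divides it. Because $z_*$
is primitive, each divisor $\nu$ of $\Delta$ divides $z+iz_*$ for at most one
class $i$ modulo $\nu$. By the divisor bound, $O(X^\eps)$ of any $t+1$
consecutive points of the line belong to $E$. The translates of $E$ by $iB_*$,
$0\le i\le tX^{-\eps}$, lie in a bounded multiple of $t\cB$ and cover each
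point $O(X^\eps)$ times. Thus $|E|\,tX^{-\eps}\ll X^\eps N(t)$.
\end{proof}

The two parts of Lemma \ref{key} begin in the same way; in part (ii) we take
$x=\xi$. In both parts $J\le X$. Put $U=X/J$ and
\begin{equation*}
\cB=\{(z,n):|z|\le U,\ |z\cdot x-n|\le Ur\},\qquad
\operatorname{vol}\cB\asymp U^3r=X^\eps U^2/J .
\end{equation*}
A close vector $z$ with $|z|\le tU$ gives a lattice point of $t\cB$. We have
\begin{equation*}
S_X(x)=\sum_{d\ge1}b(d)\sum_{u\in\Z^2}m\Bigl(\frac{du}X\Bigr)e(du\cdot x)
=\Sigma_1+\Sigma_2+\Sigma_3,
\end{equation*}
where the three sums correspond to the three terms of
\begin{equation*}
b(d)=b(d)\vartheta(d/J)+\varphi(d)\bigl(1-\vartheta(d/J)\bigr)
+\bigl(b(d)-\varphi(d)\bigr)\bigl(1-\vartheta(d/J)\bigr).
\end{equation*}
By \eqref{gb}, $\Sigma_3\ll\sum_{d\ge J}(X/d)^2\ll X^2/J$. By Poisson
summation in $u$,
\begin{equation}\label{S1}
\Sigma_1=X^2\sum_{d\le2J}\frac{b(d)}{d^2}\vartheta\Bigl(\frac dJ\Bigr)
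\sum_{a\in\Z^2}\widehat m\left(X\Bigl(\frac ad-x\Bigr)\right).
\end{equation}
The terms with $|a/d-x|\ge r$ have a negligible sum. In $\Sigma_2$, we write
$\varphi(d)=\sum_{\nu j=d}\mu(\nu)j$ and $z=\nu u$ to get
\begin{equation}\label{S2}
\Sigma_2=\sum_{\nu\ge1}\ \sum_{0<|u|\le2U}\mu(\nu)\sum_{j\ge1}j
\left(1-\vartheta\Bigl(\frac{\nu j}J\Bigr)\right)
m\Bigl(\frac{jz}X\Bigr)e(jz\cdot x).
\end{equation}
The sum over $j$ vanishes for $|z|>2X$. By \eqref{smooth}, it is
$O(X^2/|z|^2)$, and it is negligible unless $z$ is close. Each $z$ arises from
$O(X^\eps)$ pairs $(\nu,u)$, and satisfies $\gcd z\ge\nu\ge|z|/(2U)$.

Suppose that Lemma \ref{sieve} applies to $\cB$ with $C$ absolute, and that
\begin{equation}\label{vol}
N(t)\ll t^3U^3r\qquad\text{for }t\ge Z/U,
\end{equation}
where $Z\ge U$. We divide the terms of \eqref{S2} with $|z|\ge Z$ into dyadic
ranges $tU/2\le|z|\le tU$. With absolute values placed around the sums over
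$j$, they contribute
\begin{equation}\label{tail}
\ll\sum_tX^\eps\cdot\frac{X^2}{(tU)^2}\cdot X^{2\eps}t^2U^3r
\ll\frac{X^{2+5\eps}}J .
\end{equation}

\medskip
\textbf{Part (i).} By \eqref{star}, $\Sigma_1$ is negligible. Taking $d=1$ in
\eqref{star} shows that $2Jr<1$. Hence the cylinder
\begin{equation*}
\{(d,a)\in\R\times\R^2:|d|\le2J,\ |dx-a|\le2Jr\}
\end{equation*}
contains no non-zero lattice point, and $J\ll X^{2/3}$ by Minkowski's theorem.
With respect to the pairing $dn-z\cdot a$, its polar body is defined by
$2Jr|z|+2J|z\cdot x-n|\le1$ and lies in $\cB$. By Mahler's theorem, the minima
of $\cB$ satisfy $\ell_3\ll1$. From \eqref{gon}, we deduce that
\begin{equation}\label{counts}
\frac{N(t)}{U^3r}\ll
\begin{cases}
t,&\ell_1\le t\le1,\\
t^2,&\ell_2\le t\le1,\\
t^3,&t\ge1.
\end{cases}
\end{equation}
Also, $\Z^3$ has a basis in a bounded multiple of $\cB$. The $z$-parts of its
three vectors generate $\Z^2$, so some two are independent, and no prime
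divides two of them. Thus Lemma \ref{sieve} applies, and \eqref{tail} holds
with $Z=U$.

Let $\Sigma_{i,v}$ be the part of $\Sigma_i$ in which $u$ is a positive
multiple of $v$, and let $l_v$ be the least positive integer for which $l_vv$
is close. The sums $\Sigma_{2,v}$ with $l_v|v|>U$ are accounted for by
\eqref{tail}. For the other $v$, we use
\begin{equation*}
\Sigma_{2,v}=S_{X,v}(x)-\Sigma_{1,v}-\Sigma_{3,v}.
\end{equation*}
Here $\Sigma_{3,v}\ll(X/|v|)\log X$, and the sum of these bounds over
$|v|\le U$ is $O(XU\log X)$, which is admissible. Next, by \eqref{smooth} and
up to a negligible term,
\begin{equation*}
\Sigma_{1,v}\ll\frac X{|v|}\,\#\{d\le2J:dv\text{ is close}\}.
\end{equation*}
Let $n_0$ and $n$ be integers nearest to $l_vv\cdot x$ and $dv\cdot x$. Then
$\gcd(l_v,n_0)=1$ by the minimality of $l_v$. If $dv$ is close,
\begin{equation*}
|dn_0-nl_v|\le2rdl_v|v|\le4X^\eps .
\end{equation*}
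So $d$ lies in $O(X^\eps)$ classes modulo $l_v$, and
\begin{equation*}
\Sigma_{1,v}\ll\frac{X^{1+\eps}}{|v|}+\frac{X^{1+\eps}J}{l_v|v|}.
\end{equation*}
The first terms sum to $O(X^{1+\eps}U)$. The vectors $l_vv$ are distinct and
close, so by the first case of \eqref{counts} the second terms sum to
$O(X^{1+\eps}JU^2r\log X)$. Both quantities are $O(X^{2+3\eps}/J)$. We have
shown that
\begin{equation}\label{almost}
S_X(x)=\sum_{\substack{|v|\le U\\v\text{ close}}}S_{X,v}(x)
+O\bigl(X^{2+5\eps}/J\bigr).
\end{equation}

Consider the terms of \eqref{almost} with $|v|>\sqrt J$. Those with
$|v|<\ell_2U$ come from collinear lattice points, so there are at most two,
each $O(X^2/J)$ by \eqref{Sv}. By the second case of \eqref{counts}, the others
contribute $O(X^2Ur\log X)$. Conversely, by Lemma \ref{two}, at most two close
$v$ satisfy $U<|v|\le\sqrt J$, and for them $S_{X,v}(x)\ll J^2\ll X^2/J$. This
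proves (i).

\medskip
\textbf{Part (ii).} The lattice $\Gamma=\{z\in\Z^2:z\cdot\xi\in\Z\}$ has index
$q$ and is dual to $\Z^2+\Z\xi$. It therefore has a basis $z_1,z_2$ of length
$O(1/\sigma)=O(U)$. As $\Z^2/\Gamma$ is cyclic, no prime divides both vectors.
Thus Lemma \ref{sieve} applies with $B_i=(z_i,z_i\cdot\xi)$.

Put $Z=1/(qr)$, so that $Z\ge U$. For $t\ge Z/U$, the integer
$q(z\cdot\xi-n)$ takes $O(qrtU)$ values on the lattice points of $t\cB$. Each
value confines $z$ to a coset of $\Gamma$, which has $O(t^2U^2/q)$ points with
$|z|\le tU$. Hence \eqref{vol} and \eqref{tail} hold.

If $|z|<Z$, then $z$ is close only when $z\in\Gamma$. In that case
$X/|z|\ge X^\eps$, and by \eqref{smooth} the sum over $j$ in \eqref{S2} equals
\begin{equation*}
X^2\int_0^\infty t\bigl(1-\vartheta(\nu Ut)\bigr)m(tz)\,dt
\end{equation*}
up to a negligible error. In \eqref{S1}, a point $a/d\ne\xi$ with $d\le4J$ is
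at distance at least $\sigma/(4J)\ge r$ from $\xi$. Consequently,
\begin{equation*}
\frac{S_X(\xi)}{X^2}=\widehat m(0)\sum_{q\mid d}\frac{b(d)}{d^2}
\vartheta\Bigl(\frac dJ\Bigr)+I(\xi,U,Z)+O\bigl(X^{5\eps}/J\bigr),
\end{equation*}
where $I$ depends on $X$ and $J$ only through $U$ and $Z$. The same argument
applies with $(2X,2J)$ in place of $(X,J)$ and with $r$, $U$, and $Z$
unchanged. On subtracting, the term $I$ cancels, and (ii) follows.

\section{Further Preliminary Results}\label{s5}

For Theorem \ref{t2}, we divide the second series in \eqref{G} according to
the length of $v$. Let $V$ run through $1,2,4,\dots$, and put
\begin{equation*}
F_V(x)=\sum_v\chi\Bigl(\frac{|v|}V\Bigr)\frac{\Phi(v\cdot x)}{|v|^3},\qquad
A_V(x)=\sum_v\chi\Bigl(\frac{|v|}V\Bigr)\frac v{|v|^3}\Phi'(v\cdot x),
\end{equation*}
where $\Phi'$ is given the value $0$ at the integers. Then $G=\sum_VF_V$,
$F_V\ll1/V$, and $A_V\ll1$. Hence, for $T\ge1$,
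\begin{equation}\label{incr}
G(\alpha+h)-G(\alpha)=\int_0^1h\cdot\sum_{V\le T}A_V(\alpha+th)\,dt+O(1/T).
\end{equation}

\begin{lemma}\label{minor}
Let $2\le M\le V$. If no rational point of denominator at most $M^2$ lies
within $M/V$ of $x$, then $A_V(x)\ll M^{-4/5}$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\Phi'$ is a multiple of the sawtooth function plus a smooth
function of mean zero. By a theorem of J.~D.~Vaaler \cite{vaaler}, the sawtooth
function is approximated by a trigonometric polynomial of degree at most $M$
with mean zero and $j$th coefficient $O(1/|j|)$. The error is majorized by a
trigonometric polynomial of degree at most $M$ with coefficients $O(1/M)$. It
follows that
\begin{equation*}
A_V(x)\ll\frac1M+\sum_g\sum_{1\le|j|\le M}\frac1{|j|}
\Bigl|\frac1{V^2}\sum_vg\Bigl(\frac vV\Bigr)e(jv\cdot x)\Bigr|,
\end{equation*}
where $g(y)$ runs over $\chi(|y|)|y|^{-2}$ and the two components of
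$\chi(|y|)y|y|^{-3}$. Remove the primitivity condition with
$\sum_{\nu\mid v}\mu(\nu)$. The terms with $\nu>M$ contribute $O(1/M)$ to the
expression within absolute values. For $\nu\le M$, Poisson summation gives
\begin{equation*}
\frac{\mu(\nu)}{\nu^2}\sum_{a\in\Z^2}
\widehat g\left(Vj\Bigl(\frac a{\nu j}-x\Bigr)\right).
\end{equation*}
The arguments of $\widehat g$ are at least $1$ apart, and by hypothesis have
length at least $M$. So this term is $O(\nu^{-2}M^{-1})$, and
$A_V(x)\ll M^{-1}\log M$.
\end{proof}

\begin{lemma}\label{major}
Let $\xi\in\Q^2$ have denominator $q$, and let $0<2qV|y|<1$. Then
\begin{equation*}
A_V(\xi+y)=-\frac{24\log2}{\psi(q)}\,\frac y{|y|}
+O\bigl(q^2V^{-1/2}+V|y|\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
For $|v|\le2V$, we have $|v\cdot y|<1/q$. Up to $O(V|y|)$, the value
$\Phi'(v\cdot\xi+v\cdot y)$ therefore equals $\Phi'(v\cdot\xi)$ if
$v\cdot\xi\notin\Z$, and $-\pi^2\sgn(v\cdot y)$ if $v\cdot\xi\in\Z$.

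Primitive vectors lie in $\varphi(q)\psi(q)$ classes modulo $q$, of which
$\varphi(q)$ satisfy $v\cdot\xi\in\Z$. In each class, they have density
$6/(\pi^2\varphi(q)\psi(q))$. By M\"obius inversion, replacing the sum over one
class by the corresponding integral costs $O(V^{-1}\log2V)$. For the classes
with $v\cdot\xi\notin\Z$, the integrand is odd and the integral vanishes. The
other classes give
\begin{equation*}
-\frac6{\psi(q)}\int_{\R^2}\chi(|u|)\frac u{|u|^3}\sgn(u\cdot y)\,du
=-\frac{24}{\psi(q)}\frac y{|y|}\int_0^\infty\chi(t)\frac{dt}t,
\end{equation*}
and the last integral is $\log2$.
\end{proof}

Put $f(y)=|y|\log(1/|y|)$, with $f(0)=0$. Lemma \ref{major} and \eqref{incr},
with $T=1/(3q|h|)$, show that $G(\xi+h)-G(\xi)=-24f(h)/\psi(q)+O_q(|h|)$.
Hence
\begin{equation}\label{cusp}
D(\xi+h)-D(\xi)=-\frac{48}{\pi^2}\kappa(\xi)\,|h|\log\frac1{|h|}+O_q(|h|),
\end{equation}
which recovers the peaks of \cite{bd}. At any other point, the singular part
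of $G$ is a superposition of such peaks and of at most one crease.

\begin{lemma}\label{local}
Let $\alpha\notin\Q^2$, and let $\cR$ be a set of rational points $\xi$, with
denominators $q$. Suppose that, apart from finitely many exceptions, $\cR$
contains all $\xi$ with $|\alpha-\xi|<q^{-5}$ and only $\xi$ with
$|\alpha-\xi|<q^{-3}$. Then there is a vector $g$ such that, as $h\to0$,
\begin{align*}
G(\alpha+h)-G(\alpha)&=g\cdot h
-\pi^2\sum_{v\cdot\alpha\in\Z}\frac{|v\cdot h|}{|v|^3}\\
&\quad-24\sum_{\xi\in\cR}\frac{f(\alpha+h-\xi)-f(\alpha-\xi)}{\psi(q)}+o(|h|).
\end{align*}
\end{lemma}

\begin{proof}
Distinct rational points with denominators $q$ and $q'$ are at least $1/(qq')$
apart. So the denominators in $\cR$ eventually grow faster than geometrically.
Since $\alpha\notin\Q^2$, the sum over $v$ has at most two terms. For
$\xi\in\cR$ and $y=x-\xi\ne0$, put
\begin{equation*}
B_{V,\xi}(x)=-\frac{24\log2}{\psi(q)}\,\frac y{|y|}\max(1-V|y|,0)
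\end{equation*}
if $V\ge q$, and $B_{V,\xi}(x)=0$ otherwise. Define
\begin{equation*}
R_V(x)=A_V(x)+\pi^2\sum_{v\cdot\alpha\in\Z}\chi\Bigl(\frac{|v|}V\Bigr)
\frac v{|v|^3}\sgn\bigl(v\cdot(x-\alpha)\bigr)-\sum_{\xi\in\cR}B_{V,\xi}(x).
\end{equation*}
Each $R_V$ is continuous at $\alpha$, and the middle sum vanishes for large
$V$.

Fix $C\ge1$. We claim that
\begin{equation}\label{unif}
\sum_{\substack{V\ge V_0\\V|x-\alpha|\le C}}|R_V(x)|\to0
\qquad\text{as }V_0\to\infty,
\end{equation}
uniformly for $x\notin\cR$. Consider a large $V$ in this sum, and let
$M_0=V^{1/20}$. At most one rational point $\xi$ with $q\le M_0^2$ lies within
$M_0/V$ of $x$. The terms $B_{V,\xi'}(x)$ belonging to the other points of
$\cR$ have sum $O(V^{-1/10})$. If there is no such $\xi$, then Lemma
\ref{minor} gives $R_V(x)\ll V^{-1/25}$.

Suppose that $\xi$ exists. Then $|\alpha-\xi|\le(M_0+C)/V<V^{-1/2}\le q^{-5}$.
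Since $\alpha\notin\Q^2$, it follows that $q\ge Q(V_0)$, where
$Q(V_0)\to\infty$, and hence that $\xi\in\cR$. Let $y=x-\xi$. We apply Lemma
\ref{minor} with $M=\frac12\max(\sqrt q,V|y|)$, and Lemma \ref{major} when
$2qV|y|<1$. Together with $A_V\ll1$, they give
\begin{equation*}
R_V(x)\ll V^{-1/25}
+\min\bigl\{q^{-2/5},\ q^2V^{-1/2}+qV|y|,\ (V|y|)^{-4/5}\bigr\}.
\end{equation*}
Sum the minimum over $V$, with $x$ and $\xi$ fixed. Use the first entry for
the $O(\log q)$ values with $V\le q^6$ or $q^{-2}\le V|y|\le q$, and the other
entries for the rest. The total is $O(q^{-1/3})$. Thus the sum in \eqref{unif}
is $O(V_0^{-1/25}+Q(V_0)^{-1/3})$, which proves the claim.

It follows that $g_0=\sum_VR_V(\alpha)$ converges absolutely, and that
$\sum_{V\le C/|h|}R_V(x)\to g_0$ as $h\to0$, uniformly for $x\notin\cR$ with
$|x-\alpha|\le|h|$.

Next, $\nabla f(y)=(y/|y|)(\log(1/|y|)-1)$. The vector
\begin{equation*}
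E_\xi(x,h):=\sum_{V\le C/|h|}B_{V,\xi}(x)+\frac{24}{\psi(q)}\nabla f(x-\xi)
\end{equation*}
is therefore $O\bigl(q^{-1}(\log2q+\log^+(|h|/|x-\xi|))\bigr)$. So the mean of
$|E_\xi(x,h)|$ over the segment from $\alpha$ to $\alpha+h$ is
$O(q^{-1}\log2q)$, which is summable over $\cR$. For fixed $\xi$, the mean of
$E_\xi(x,h)$ tends, as $h\to0$, to a limit $g_\xi$ that does not depend on
$C$. By dominated convergence and \eqref{incr} with $T=C/|h|$, the asserted
formula holds with $g=g_0+\sum_\xi g_\xi$ and with the error
$O(|h|/C)+o(|h|)$. Since $C$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

A rational point $\alpha$ is orthogonal to some $w\in\cP$, and by \eqref{cusp}
$D$ is not differentiable there. So assume that $\alpha\notin\Q^2$. Put
\begin{equation*}
y_k=\alpha-\xi_k,\qquad\kappa_k=\kappa(\xi_k),\qquad
t_k=\kappa_k\log(1/|y_k|).
\end{equation*}
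From $1/(q_kq_{k+1})\le|y_k|+|y_{k+1}|$, we see that $q_{k+1}\ge\frac12q_k^3$
and $|y_{k+1}|\le\frac12|y_k|$. In particular,
$\sum_{j\ge k}\kappa_j\ll\kappa_k$.

Apply Lemma \ref{local} at $\alpha$ with $\cR=\{\xi_k\}$, and at $\alpha+\eta$
with $\cR=\{\xi_k+\eta\}$. This is allowed because adding $\eta$ changes a
denominator by a factor of at most $2$. By \eqref{DG},
\begin{equation}\label{exp}
D(\alpha+h)-D(\alpha)=g\cdot h-L(h)-\frac{48}{\pi^2}M(h)+o(|h|),
\end{equation}
where $g$ is a fixed vector and
\begin{equation*}
M(h)=\sum_k\kappa_k\bigl(f(y_k+h)-f(y_k)\bigr).
\end{equation*}
Here $L(h)$ is a positive multiple of $|w\cdot h|$ if $w\cdot\alpha\in\Z$ for
some $w\in\cP$, and $L=0$ otherwise.

We first examine the second differences
\begin{equation*}
\Delta_k(h)=f(y_k+h)+f(y_k-h)-2f(y_k).
\end{equation*}
For $0<|y|\le1$, both eigenvalues of the Hessian of $f$ are at least $-1/|y|$.
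Hence $\Delta_k(h)\ge-O(|h|^2/|y_k|)$ when $|y_k|>2|h|$. For $|y|\le3|h|$, we
have $f(y)=|y|\log(1/|h|)+O(|h|)$, and the main term is convex in $y$. Hence
$\Delta_k(h)\ge-O(|h|)$ when $|y_k|\le2|h|$. By dominated convergence,
\begin{equation}\label{semi}
\sum_k\kappa_k\min(\Delta_k(h),0)=o(|h|).
\end{equation}

Suppose that $D$ is differentiable at $\alpha$. Then
$D(\alpha+h)+D(\alpha-h)-2D(\alpha)=o(|h|)$. In view of \eqref{exp} and
\eqref{semi}, this forces $L=0$ and $\sum_k\kappa_k|\Delta_k(h)|=o(|h|)$. If
$h$ is perpendicular to $y_k$ and of the same length, then
\begin{equation*}
\kappa_k\Delta_k(h)=\bigl((2\sqrt2-2)t_k+O(\kappa_k)\bigr)|h|.
\end{equation*}
Therefore $t_k\to0$ if the list is infinite. The convergence of \eqref{W} also
implies that $t_k\to0$. It remains to prove the theorem when $L=0$ and
$t_k\to0$; for a finite list, it is then immediate from \eqref{exp}.

Let $k_0$ be the least $k$ with $|y_k|\le2|h|$. The terms of $M(h)$ with
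$k\ge k_0$ have sum
\begin{equation*}
\ll\kappa_{k_0}|h|\log(1/|h|)\ll t_{k_0}|h|=o(|h|).
\end{equation*}
For $k<k_0$, we replace $f(y_k+h)-f(y_k)$ by $h\cdot\nabla f(y_k)$. The total
error is $O(\sum_{k<k_0}t_k|h|^2/|y_k|)$. This is $o(|h|)$, since $t_k\to0$
and the $|y_k|$ decrease at least geometrically. Thus
\begin{equation*}
M(h)=h\cdot\sum_{|y_k|>2|h|}(t_k-\kappa_k)\frac{y_k}{|y_k|}+o(|h|).
\end{equation*}
The sum depends on $h$ only through $|h|$, and it runs through all the partial
sums of its series as $h\to0$. Since $\sum\kappa_k<\infty$, we conclude that
$M$ is differentiable at $0$ precisely when \eqref{W} converges. By
\eqref{exp}, this proves Theorem \ref{t2}.

\section{Proof of Corollary \ref{c1} and Special Cases}\label{s7}

\subsection{Proof of Corollary \ref{c1}}
The bounds on $H(\alpha)$ follow from \eqref{formula} and
$\lambda(\alpha)\ge\frac12$. For $0\le s<1$, let
$E_s=\{\alpha:H(\alpha)\le1+\frac23s\}$. If $s>0$ and $\alpha\in E_s$, then
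\begin{equation*}
\omega(\alpha)\ge\frac3s-1\qquad\text{or}\qquad
\lambda(\alpha)\ge\frac3{2s}-1 .
\end{equation*}
In a unit square, the set $\|w\cdot\alpha\|<|w|^{-\omega}$ is covered by
$O(|w|^{2+\omega})$ discs of radius $|w|^{-1-\omega}$. The set
$\|d\alpha\|<d^{-\lambda}$ is covered by $O(d^2)$ discs of radius
$d^{-1-\lambda}$. Summing over $w$ and $d$, we see that the two conditions
above define sets of dimension at most $1+s$ and $2s$, respectively. Hence
\begin{equation}\label{updim}
\dim E_s\le1+s .
\end{equation}
In particular, $H(\alpha)=\frac53$ almost everywhere. Also, $E_0$ contains
lines and lies in every $E_s$, so it has dimension $1$.

Now let $0<s<1$. For $w\in\cP$ with $w_1\ge\max(|w_2|,2)$, the sets
$\{\|w\cdot\alpha\|<w_1^{-2}\}$ in $\R^2/\Z^2$ are pairwise independent,
because no two such $w$ are parallel. The sum of their measures diverges, so
almost every $\alpha$ lies in infinitely many of them. Thus, for almost every
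$\alpha_2$, almost every real number lies in infinitely many of the intervals
with centers $(n-w_2\alpha_2)/w_1$ and radii $w_1^{-3}$.

The mass transference principle of V.~Beresnevich and S.~Velani \cite{bv}
states the following. If intervals of radii $\rho_i\to0$ cover almost every
point infinitely often, then the concentric intervals of radii $\rho_i^{1/s}$
cover a set of infinite $s$-dimensional Hausdorff measure infinitely often.
Here, each point of that set gives an $\alpha$ with $\omega(\alpha)\ge3/s-1$.
So almost every horizontal section of $E_s$ has infinite $s$-dimensional
measure. By the slicing inequality \cite[Theorem 7.7]{mattila}, $E_s$ has
infinite $(1+s)$-dimensional measure. By \eqref{updim}, the union of the
$E_{s'}$ with $s'<s$ is null for this measure. Therefore
$\{\alpha:H(\alpha)=1+\frac23s\}$ has dimension $1+s$, as required.

\subsection{Special cases}
For centers with algebraic coordinates, only three exponents occur.

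\begin{corollary}
Let $\alpha$ have real algebraic coordinates. If $1,\alpha_1,\alpha_2$ are
linearly independent over $\Q$, then $H(\alpha)=\frac53$. If
$w\cdot\alpha\in\Z$ for some $w\in\cP$, then $H(\alpha)=1$. In all other
cases, $H(\alpha)=\frac32$.
\end{corollary}

\begin{proof}
In the first case, W.~M.~Schmidt's theorems on simultaneous approximation and
on linear forms \cite[Chapter VI]{schmidt} give $\lambda(\alpha)=\frac12$ and
$\omega(\alpha)\le2$. In the second, $\omega(\alpha)=\infty$. In the third,
$\alpha_1$ and $\alpha_2$ lie in $\Q+\Q\beta$ for one algebraic irrational
$\beta$, and are not both rational. Roth's theorem then gives
$\lambda(\alpha)=1$ and $\omega(\alpha)\le1$.
\end{proof}

For example, the exponents at $(\sqrt2,\sqrt3)$, $(\sqrt2,\frac13)$, and
$(\sqrt2,\frac12)$ are $\frac53$, $\frac32$, and $1$. The last two examples
show that neither term of the minimum in \eqref{formula} can be omitted. They
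also show that $D$ is creased along some rational lines but not along others.

Finally, \eqref{W} converges absolutely whenever $\lambda(\alpha)<\infty$. By
the covering used above, the points with $\lambda(\alpha)=\infty$ form a set of
dimension zero. This gives our last result.

\begin{corollary}
The set on which $D$ is not differentiable is the union of the lines
$w\cdot\alpha=n$, where $w\in\cP$ and $n\in\Z$, with a set of Hausdorff
dimension zero.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{bbls}
L.~B\'aez-Duarte, M.~Balazard, B.~Landreau, and E.~Saias, \emph{\'Etude de
l'autocorr\'elation multiplicative de la fonction `partie fractionnaire'},
Ramanujan J. \textbf{9} (2005), 215--240.

\bibitem{bm}
M.~Balazard and B.~Martin, \emph{Sur l'autocorr\'elation multiplicative de la
fonction ``partie fractionnaire'' et une fonction d\'efinie par
J.~R.~Wilton}, arXiv:1305.4395.

\bibitem{bv}
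V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math.
\textbf{164} (2006), 971--992.

\bibitem{bhw}
U.~Betke, M.~Henk, and J.~M.~Wills, \emph{Successive-minima-type
inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem{bcdl}
P.~M.~Bleher, Z.~Cheng, F.~J.~Dyson, and J.~L.~Lebowitz, \emph{Distribution
of the error term for the number of lattice points inside a shifted circle},
Comm. Math. Phys. \textbf{154} (1993), 433--469.

\bibitem{bd}
P.~M.~Bleher and F.~J.~Dyson, \emph{The variance of the error function in the
shifted circle problem is a wild function of the shift}, Comm. Math. Phys.
\textbf{160} (1994), 493--505.

\bibitem{cassels}
J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers},
Springer, Berlin, 1959.

\bibitem{cramer}
H.~Cram\'er, \emph{\"Uber zwei S\"atze des Herrn G.~H.~Hardy}, Math. Z.
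\textbf{15} (1922), 201--210.

\bibitem{dj}
A.~Durand and S.~Jaffard, \emph{Multivariate Davenport series}, in
\emph{Further Developments in Fractals and Related Fields}, Birkh\"auser,
New York, 2013, pp.~63--113.

\bibitem{ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{gerver}
J.~Gerver, \emph{The differentiability of the Riemann function at certain
rational multiples of $\pi$}, Amer. J. Math. \textbf{92} (1970), 33--55.

\bibitem{hb}
D.~R.~Heath-Brown, \emph{The distribution and moments of the error term in
the Dirichlet divisor problem}, Acta Arith. \textbf{60} (1992), 389--415.

\bibitem{jaffard}
S.~Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev.
Mat. Iberoamericana \textbf{12} (1996), 441--460.

\bibitem{jm}
S.~Jaffard and B.~Martin, \emph{Multifractal analysis of the Brjuno
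function}, Invent. Math. \textbf{212} (2018), 109--132.

\bibitem{mattila}
P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, Cambridge, 1995.

\bibitem{schmidt}
W.~M.~Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math.,
Vol.~785, Springer, Berlin, 1980.

\bibitem{vaaler}
J.~D.~Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer.
Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{watson}
G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, Cambridge, 1944.

\bibitem{wilton}
J.~R.~Wilton, \emph{An approximate functional equation with applications to a
problem of Diophantine approximation}, J. Reine Angew. Math. \textbf{169}
(1933), 219--237.

\end{thebibliography}
\end{document}
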